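\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[Free boundaries on cones]{Stable solutions and minimizers of the one-phase problem\\ on cones of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which $n$-dimensional cones allow a one-phase free boundary to reach the vertex. For every $n\ge3$ we find the sharp lower bound on the Ricci curvature of the cross section which rules out all stable homogeneous solutions, and so keeps the free boundary of every minimizer away from the vertex. In high dimensions we show that minimizers obey a different law. The critical curvature is asymptotic to $n/4$ for stable solutions and to $n/(2\log n)$ for minimizers. Hence Morgan's theorem for area-minimizing hyperplanes in cones, by which stability implies minimality, fails for the one-phase problem.
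\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-phase problem
\[
\begin{aligned}
 \Delta u&=0 &&\text{in }\{u>0\},\\
 |\nabla u|&=1 &&\text{on }\partial\{u>0\},
\end{aligned}
\]
on a cone $\C=\C(\Sigma)$ of dimension $n\ge3$. The link $\Sigma$ is a closed connected smooth Riemannian manifold, and the metric of $\C$ is $dr^2+r^2g_\Sigma$. The question is which cones allow the free boundary of a minimizer of
\[
 J(u)=\int|\nabla u|^2+\chi_{\{u>0\}}
\]
to contain the vertex. The basic example is the right circular cone $\{x_{n+1}=c|(x_1,\dots,x_n)|\}$, whose link is the round sphere of curvature $\kappa=1+c^2$. It carries an axially symmetric homogeneous solution $u_\kappa$.

In $\R^n$ the regularity theory begins with \cite{ac81}. Free boundaries of minimizers are smooth outside a set of codimension five \cite{w99,cjk04,js15}, and singularities occur in dimension seven \cite{dj09}. The recent preprint \cite{oa26} shows that seven is the critical dimension. The problem on singular spaces with Ricci bounds is treated in \cite{czz,w26}. Cones are the tangent spaces in that setting, so our question asks which singular points a free boundary can meet.

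For minimal surfaces the corresponding question is well understood. Morgan \cite{m02} proved that a hyperplane through the vertex of a circular cone of dimension $n\ge4$ minimizes area exactly when it is stable, which is when $\kappa\le (n-1)^2/(4(n-2))$. Ding, Jost and Xin \cite{djx16} turned this threshold into a sharp Ricci curvature obstruction to area-minimizing hypersurfaces.

For the one-phase problem, Allen and Chang Lara \cite{acl15} settled the case $n=2$. For circular cones with $n=3$, Allen \cite{a17} found a value $c_0$ above which no homogeneous solution is stable, and proved that $u_\kappa$ is a minimizer for small $c$. Guided by Morgan's theorem, he expected minimality to persist up to $c_0$. Allen, Barker, Gardiner and Zhao \cite{abgz} computed $c_0\approx0.5884$ and gave a computer-assisted proof of minimality for $c\le0.43$. The proof that the vertex is avoided for $c>c_0$ classifies the stable solutions by the Gauss--Bonnet formula and moving planes. It is therefore tied to the round two-sphere, and \cite{a17} leaves the higher-dimensional case open for want of such a classification.

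We replace classification by comparison. Let $\kappa_0=\kappa_0(n)$ be the curvature at which $u_\kappa$ loses stability. It is given by an equation for Legendre functions (see Section \ref{s:critical}), and $\kappa_0(3)=1+c_0^2$. Our first main result is Theorem \ref{t:stable}.
\begin{quote}
\emph{Let $n\ge3$. If $\Ric_\Sigma>(n-2)\kappa_0$, then $\C(\Sigma)$ carries no stable homogeneous solution, and the free boundary of every minimizer avoids the vertex. A circular cone carries a stable homogeneous solution if and only if $1+c^2\le\kappa_0$.}
\end{quote}
We also identify the case of equality. No symmetry is assumed, and the free boundary may be singular.

Our second main result, Theorem \ref{t:min}, shows that the analogy with minimal surfaces breaks down in high dimensions.
\begin{quote}
\emph{Fix $\epsilon\in(0,1)$ and let $n$ be large. If $1\le\kappa\le(1-\epsilon)\frac{n}{2\log n}$, then $u_\kappa$ is a minimizer. If $\Ric_\Sigma\ge(n-2)(1+\epsilon)\frac{n}{2\log n}$, then the free boundary of every minimizer avoids the vertex. On the other hand, $\kappa_0(n)=\frac n4+O(\log n)$.}
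\end{quote}
Thus over most of its range of stability, $u_\kappa$ is strictly stable and not minimizing. The reason is that $u_\kappa$ becomes so small that it pays to remove it from a whole ball about the vertex. We do not decide whether stability implies minimality in low dimensions. Both theorems apply to singular points of spaces with a lower Ricci bound, and they give a Bernstein theorem on complete manifolds (Corollary \ref{c:tangent}). None of the proofs uses a computer.

\subsection{Outline and Notation}
Section \ref{s:prelim} reduces the question to homogeneous solutions. In Section \ref{s:critical} we define $\kappa_0$ and prove an inequality for the Legendre functions at that value. Section \ref{s:gradient} compares the gradient of a homogeneous solution with that of $u_\kappa$. In Section \ref{s:test} we combine these two results to build a destabilizing test function. Section \ref{s:high} treats minimizers in high dimensions.

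The following notation is used throughout.
\begin{itemize}
\item $m=n-1\ge2$ is the dimension of $\Sigma$.
\item $\lambda=m/\kappa$ and $\mu=(m-1)^2/(4\kappa)$, where $\kappa\ge1$.
\item $\theta$ is the polar angle on $S^m$, and primes are derivatives in $\theta$.
\item $\rho=\sin^{m-1}\theta$ and $h=\rho'/\rho=(m-1)\cot\theta$.
\item A minimizer is a nonnegative $H^1_{\rm loc}$ function which minimizes $J$ among compactly supported perturbations.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Homogeneous solutions}
We call $u=rf$ a \emph{homogeneous solution} if $f\ge0$ is a nonzero Lipschitz function on $\Sigma$ with the following properties, where $\Omega=\{f>0\}$.
\begin{enumerate}
\item $\Delta f+mf=0$ in $\Omega$, and $\limsup|\nabla f|\le1$ at $\partial\Omega$.
\item There is a closed set $S\subset\partial\Omega$ with $\mathcal H^{m-2}(S)=0$, away from which $\overline\Omega$ is a smooth manifold with boundary $\partial\Omega$, $f$ is smooth on $\overline\Omega$, and $|\nabla f|=1$ on $\partial\Omega$.
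\end{enumerate}
Let $\nu$ be the outer normal of $\Omega$ and let $H=-\dv_{\partial\Omega}\nu$. The second variation of $J$ along $(u+t\varphi)_+$, with $u$ extended smoothly across the regular free boundary, is twice
\[
 \int_{\{u>0\}}|\nabla\varphi|^2-\int_{\partial\{u>0\}}\frac Hr\varphi^2,
\]
see \cite{cjk04,js15,a17}. Take $\varphi=\psi(r)\phi$ and recall that the best constant in Hardy's inequality is $(m-1)^2/4$. Nonnegativity of the second variation then becomes
\begin{equation}\label{e:stab0}
 \int_\Omega|\nabla\phi|^2+\frac{(m-1)^2}4\phi^2\ge\int_{\partial\Omega}H\phi^2
\end{equation}
for all Lipschitz $\phi$ on $\overline\Omega$ which vanish near $S$. We say that $u$ is \emph{stable} if \eqref{e:stab0} holds. The next statement collects known facts.

\begin{proposition}\label{p:blowup}
Let $\Ric_\Sigma\ge m-1$, and suppose the vertex lies on the free boundary of a minimizer defined near it. Then there is a minimizer on all of $\C$ which is a stable homogeneous solution.
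\end{proposition}

\begin{proof}
The cone is a noncollapsed $RCD(0,n)$ space \cite{k15}. By \cite[Theorems 1.4, 6.1, 7.1 and Appendix A]{czz}, minimizers are locally Lipschitz and nondegenerate, locally bounded sequences of minimizers subconverge to minimizers together with their free boundaries, and the Weiss monotonicity formula holds at the vertex. Hence a blow-up at the vertex is a nonzero minimizer of the form $rf$. For circular cones see also \cite[Section 2]{a17}.

Away from the vertex the metric is smooth and the Euclidean theory applies, see \cite[Section 1.1]{w26}. The free boundary is $C^{1,\alpha}$ outside a closed set of dimension at most $n-5$ \cite{ac81,w99,js15}, and hence smooth there \cite{kn77}. The bound $\limsup|\nabla u|\le1$ at the free boundary follows from the blow-up argument of \cite[Section 6]{ac81}. Finally, minimality implies \eqref{e:stab0}.
\end{proof}

Suppose $\Ric_\Sigma\ge(m-1)\kappa$. In Sections \ref{s:gradient} and \ref{s:test} we \emph{normalize} by multiplying $g_\Sigma$ by $\kappa$ and $f$ by $\sqrt\kappa$. The boundary conditions are unchanged, and we have
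\begin{equation}\label{e:norm}
 \Ric\ge m-1,\qquad \Delta f+\lambda f=0\ \text{ in }\Omega .
\end{equation}
Stability now reads
\begin{equation}\label{e:stab}
 Q(\phi):=\int_\Omega|\nabla\phi|^2+\mu\phi^2-\int_{\partial\Omega}H\phi^2\ge0 .
\end{equation}

\subsection{The symmetric solution}
Let $F$ and $G$ be the Legendre functions, regular and positive at $\theta=0$, which solve
\[
 F''+hF'+\lambda F=0,\qquad G''+hG'-\mu G=0 .
\]
Both are even and analytic near $0$, and $G>0$ on $[0,\pi)$. Since $0<\lambda\le m$, the function $F$ has a first zero $\theta_0\in[\pi/2,\pi)$, and $\lambda$ is the first Dirichlet eigenvalue of the cap $\{\theta<\theta_0\}\subset S^m$. We have $F'<0$ on $(0,\theta_0]$, and we scale $F$ so that $F'(\theta_0)=-1$. The symmetric solution on the circular cone is
\[
 u_\kappa=\kappa^{-1/2}\,rF(\theta)\ \text{ for }\theta<\theta_0,\qquad u_\kappa=0\ \text{ otherwise}.
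\]
Put $g=G'/G$. For the normalized cap we have $H=-h(\theta_0)$, so that
\[
 Q(\phi)=\int_\Omega G^2|\nabla(\phi/G)|^2+(g+h)(\theta_0)\int_{\partial\Omega}\phi^2 .
\]
Thus $u_\kappa$ is stable if and only if $(g+h)(\theta_0)\ge0$. We call it strictly stable when this inequality is strict.

\section{The critical value}\label{s:critical}

The function $\varphi=-F'$ solves $\varphi''+h\varphi'+(\lambda+h')\varphi=0$. Integrating the derivative of $\rho(G'\varphi-G\varphi')$ gives
\[
 \big(\rho G(g+h)\big)(\theta_0)=\int_0^{\theta_0}\rho\,G\varphi\Big(\frac{(m+1)^2}{4\kappa}-\frac{m-1}{\sin^2\theta}\Big)\,d\theta .
\]
Hence $(g+h)(\theta_0)$ is negative for $\kappa\ge(m+1)^2/(4(m-1))$. It is positive for $\kappa=1$, where $\theta_0=\pi/2$. We define $\kappa_0$ as the smallest $\kappa>1$ for which
\begin{equation}\label{e:crit}
 g(\theta_0)+h(\theta_0)=0 .
\end{equation}
Then $u_\kappa$ is strictly stable for $1\le\kappa<\kappa_0$ and stable for $\kappa=\kappa_0$, and
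\begin{equation}\label{e:k0}
 1<\kappa_0<\frac{(m+1)^2}{4(m-1)} .
\end{equation}

The rest of this section is about ordinary differential equations. For $\kappa>1$ put $\alpha=m-\lambda>0$ and $j=(m-2)/m$, and define on $(0,\theta_0]$
\[
\begin{gathered}
 k=-\lambda F/F',\qquad b=k-m\cot\theta,\qquad z=kb,\qquad a=g-jb,\\
 \omega=\alpha-\tfrac{m+2}mz,\qquad \ell=\lambda+jz,\qquad w=\mu-gk .
\end{gathered}
\]
Here $k(\theta_0)=0$ and $k=m/\theta+O(\theta)$. The functions $g$ and $b$ are odd and analytic near $0$, and $w(0)=\omega(0)=0$. The equations for $F$ and $G$ give $g'=\mu-g(g+h)$ and $k'=-\lambda-k(k-h)$. From these we obtain
\begin{align}
 k'&=-\lambda-z-k\cot\theta=-\lambda-\tfrac1mk^2-\tfrac{m-1}mz,\label{e:k}\\
 b'&=\alpha-b(k+\cot\theta)=\omega+\tfrac1m(z+b^2),\label{e:b}\\
 z'&=k\omega-b\ell,\label{e:z}\\
 w'&=(\lambda+\mu)g-(k+g)w,\label{e:w}
\end{align}
and also
\begin{equation}\label{e:bh}
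 b'+hb=\alpha-\tfrac2mz-jb^2=\omega+z-jb^2 .
\end{equation}
Consequently, for any constant $t$,
\begin{equation}\label{e:gt}
 (g-tb)'+(g+h+tb)(g-tb)=\mu-t\big(\alpha-\tfrac2mz+(t-j)b^2\big).
\end{equation}

We will use the following fact several times.
\begin{itemize}
\item[(P)] If $y$ is bounded, $y'+qy>0$ on $(0,\theta_0)$, and $q$ is continuous on $(0,\theta_0]$ with $\int_0q=+\infty$, then $y>0$ on $(0,\theta_0]$.
\end{itemize}
Indeed, $y\exp(\int q)$ is increasing and tends to $0$ as $\theta\to0$.

\begin{lemma}\label{l:signs}
If $\kappa>1$, then $g$, $w$, $b$, $\omega$, $b'$, $-k'$ and $-z'$ are positive on $(0,\theta_0]$.
\end{lemma}

\begin{proof}
Applying (P) to the equations for $g$, $w$ and $b$ shows that these are positive. Then $z\ge0$, $\ell>0$ and $k'<0$. By \eqref{e:z},
\[
 \omega'+\tfrac{m+2}mk\omega=\tfrac{m+2}mb\ell .
\]
So $\omega>0$, and $b'>0$ by \eqref{e:b}. Differentiating once more,
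\[
 \omega''+\big(\tfrac{m+2}mk+jb\big)\omega'=\tfrac{m+2}m(b'\ell-k'\omega)>0 .
\]
Hence $\omega'>0$, that is, $z'<0$.
\end{proof}

\begin{lemma}\label{l:d}
If $\kappa=\kappa_0$, then $g\ge\frac{m-1}mb$ on $(0,\theta_0]$, and $\delta:=\mu-\frac{m-1}{m+2}\alpha$ is positive.
\end{lemma}

\begin{proof}
Take $t=(m-1)/m$ in \eqref{e:gt}. By Lemma \ref{l:signs} the right side is strictly decreasing, and its value at $0$ is $\delta$. At $\theta_0$ we have $g-tb=g+h=0$. So the product of $g-tb$ with the integrating factor vanishes at both ends of $(0,\theta_0)$, and its derivative has the sign of a strictly decreasing function. That sign must be first positive and then negative, which gives both claims.
\end{proof}

The test function of Section \ref{s:test} uses the weight
\[
 \sigma(\theta)=\exp\Big(-\frac2m\int_\theta^{\theta_0}k\Big)\in(0,1].
\]

\begin{proposition}\label{p:key}
If $\kappa=\kappa_0$, then $\sigma\,(\mu-jz)>w$ on $(0,\theta_0)$.
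\end{proposition}

\begin{proof}
Put $x=\frac{m-1}mz$ and $T=\lambda+x/2$, so that $\ell\le2T$. We will show that
\begin{equation}\label{e:two}
 \frac1\sigma\le1+\frac{k^2}{mT}\qquad\text{and}\qquad \Psi:=mTa-kw>0 .
\end{equation}
Together these give $w/\sigma<w+ka=\mu-jz$, as claimed.

By \eqref{e:z} we have $-kT'\le x\ell/2\le xT$. With \eqref{e:k} this yields
\[
 \Big(\sigma\Big(1+\frac{k^2}{mT}\Big)\Big)'=-\frac{\sigma k}{mT^2}\,(xT+kT')\le0 .
\]
The function being differentiated equals $1$ at $\theta_0$, so the first inequality in \eqref{e:two} holds.

For the second, use \eqref{e:gt} with $t=j$ and the identity $h+jb=k+\cot\theta-2k/m$. Together with \eqref{e:k}, \eqref{e:z} and \eqref{e:w} they give
\[
 \Psi'+\Big(g+k+\cot\theta+\frac{(m-1)b\ell}{2mT}\Big)\Psi=E+\Big(z-\frac{x\ell}{2T}\Big)w\ge E,
\]
where
\[
 E=\tfrac{m-1}2\,ka\omega+T\big((m+2)\delta+\alpha-2w\big)+\lambda w-(\lambda+\mu)gk .
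\]
Since $\Psi$ is bounded, by (P) it suffices to prove that $E>0$.

Let $y=\frac{m-1}{m+2}\omega>0$ and $d=gk-x$. Lemma \ref{l:d} gives $d\ge0$, and we have
\[
 x+y=\tfrac{m-1}{m+2}\alpha=\mu-\delta,\qquad w=y+\delta-d,\qquad ka=d+\tfrac x{m-1}.
\]
Substituting these relations, we find
\begin{equation}\label{e:E}
\begin{split}
 E={}&d\Big(\frac m2y-\delta\Big)+\lambda\Big((m+1)\delta+\frac{3\alpha}{m+2}\Big)\\
 &+x\Big(\frac{m-2}2\delta-\frac{m-4}{2(m-1)}(x+2y)\Big).
\end{split}
\end{equation}
Since $w>0$ we have $0\le d\le y+\delta$. So the first term is at least $\min\{0,y^2-\delta^2\}\ge-\mu\delta$. Since $(m+1)\lambda>4\mu$, the first two terms add up to more than $3\mu\delta\ge3x\delta$. If $m\le4$, the last term is nonnegative and we are done.

If $m\ge5$, we use $x+2y\le2\frac{m-1}{m+2}\alpha$ to get
\[
 E>x\Big(\frac{m+4}2\delta-\frac{m-4}{m+2}\alpha\Big).
\]
The bracket is nonnegative when $\mu/\alpha\ge(m^2+5m-12)/((m+2)(m+4))$. By \eqref{e:k0},
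\[
 \frac\mu\alpha=\frac{(m-1)^2}{4m(\kappa_0-1)}>\frac{(m-1)^3}{m(m^2-2m+5)} .
\]
It remains to note that
\[
 (m-1)^3(m+2)(m+4)-m(m^2-2m+5)(m^2+5m-12)
\]
equals $10m^3-56m^2+78m-8$, which is positive for $m\ge5$.
\end{proof}

\section{A gradient comparison}\label{s:gradient}

The next lemma compares gradients with those of a one-dimensional model. This method goes back to Kr\"oger \cite{k92} and Bakry and Qian \cite{bq00}; see \cite{egm26} for Dirichlet problems. We need a version normalized by the boundary gradient, so we give the proof.

\begin{lemma}\label{l:grad}
Let $\kappa>1$, and let $f$ be the profile of a homogeneous solution, normalized as in \eqref{e:norm}. On each component $\Omega'$ of $\Omega$ one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega'$ is a geodesic ball isometric to the cap $\{\theta<\theta_0\}\subset S^m$, and $f=F(\theta)$ in $\Omega'$.
\item[(b)] $\max_{\Omega'}f<F(0)$, and $|\nabla(F^{-1}\circ f)|<1$ in $\Omega'$.
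\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ decreases strictly from $+\infty$ to $0$, the curve $(F(\theta),-F'(\theta))$, $0\le\theta\le\theta_0$, meets each ray of the closed first quadrant exactly once. Let $\mathcal N$ be the continuous one-homogeneous function on the quadrant which equals $1$ on this curve. Then $\mathcal N(0,y)=y$. Moreover, $\mathcal N(x,y)\le1$ if and only if $x\le F(0)$ and $y\le|F'(F^{-1}(x))|$.

Let $L$ be the maximum of $1$ and $\sup_{\Omega'}\mathcal N(f,|\nabla f|)$. Write $F(\theta)=\mathcal F(\cos\theta)$. The function $\mathcal F$ is smooth and has positive derivative on $[\cos\theta_0,1]$. So $\zeta=\mathcal F^{-1}(f/L)$ is smooth in $\Omega'$, and
\[
 q:=1-\zeta^2-|\nabla\zeta|^2\ge0,
\]
with equality exactly where $\mathcal N(f,|\nabla f|)=L$. The equations for $f$ and $F$ give $\Delta\zeta+m\zeta=\mathcal Bq$, where $\mathcal B=(\ddot{\mathcal F}/\dot{\mathcal F})(\zeta)$ and dots denote derivatives of $\mathcal F$. By Bochner's formula,
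\[
 \tfrac12\Delta q\le-|D^2\zeta+\zeta I|^2+\zeta\mathcal Bq-\nabla\zeta\cdot\nabla(\mathcal Bq).
\]
The strong maximum principle shows that either $q>0$ or $q\equiv0$ in $\Omega'$.

The boundary of $\Omega'$ is not empty, because $\lambda>0$, and $\limsup\mathcal N(f,|\nabla f|)\le1$ there. If $L>1$, the supremum is attained inside. Then $q\equiv0$ and $\mathcal N(f,|\nabla f|)\equiv L$, which contradicts the boundary behavior. Hence $L=1$.

If $q>0$, then $\zeta<1$ at a maximum point of $f$, and (b) holds. If $q\equiv0$, then $D^2\zeta=-\zeta I$, and $\zeta=1$ at a maximum point $o$. Along every unit speed geodesic from $o$ we get $\zeta=\cos t$ for $0\le t\le\theta_0$. Thus $\Omega'=B_{\theta_0}(o)$ and $\zeta$ is the cosine of the distance to $o$. As in Obata's theorem, the equation $D^2\zeta=-\zeta I$ forces the metric to be round in polar coordinates. This is (a).
\end{proof}

\section{A test function for the second variation}\label{s:test}

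The classical test function in a stability inequality is $|\nabla f|$, see \cite{sz98}. It yields only the upper bound in \eqref{e:k0}. A sharp result needs a function which reduces to $G$ on the model. We use one built from both $f$ and $|\nabla f|$, and show that it is a subsolution of the linearized equation up to a divergence.

Let $\kappa=\kappa_0$, and let $\Omega'$ be a component of type (b) in Lemma \ref{l:grad}. In this section we write
\[
 \theta=F^{-1}\circ f,\qquad p=|\nabla\theta|^2,\qquad \eps=1-p,
\]
and we evaluate the functions of Section \ref{s:critical} at this $\theta$. The function $\theta$ is smooth on $\overline{\Omega'}\setminus S$ and bounded away from $0$. We have $0<\eps\le1$ in $\Omega'$ and $\eps=0$ on $\partial\Omega'\setminus S$. The equation for $f$ becomes
\begin{equation}\label{e:theta}
 \Delta\theta=hp+k\eps .
\end{equation}
Define
\[
\begin{gathered}
 V=\tfrac12\nabla p-\tfrac1mk\eps\nabla\theta,\qquad R=1-\sigma\eps,\\
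 \phi=G\sqrt R,\qquad Y=G^2\big((g-jb\sigma\eps)\nabla\theta+\sigma V\big).
\end{gathered}
\]
Since $\sigma<1$ in $\Omega'$, the function $\phi$ is positive and smooth on $\overline{\Omega'}\setminus S$. Since $\sigma'=2k\sigma/m$, we have $\nabla R=2\sigma V$.

\begin{lemma}\label{l:div}
The function $\mathcal D=\dv Y-|\nabla\phi|^2-\mu\phi^2$ is positive in $\Omega'$. The field $Y-\phi\nabla\phi$ is bounded, and $Y\cdot\nu=H\phi^2$ on $\partial\Omega'\setminus S$.
\end{lemma}

\begin{proof}
By \eqref{e:theta}, the symmetric tensor
\[
 A=D^2\theta+\cot\theta\,(d\theta\otimes d\theta-pI)-\tfrac1mk\eps I
\]
is trace free, and $A\nabla\theta=V$. Put $\tau=V\cdot\nabla\theta$, so that $\nabla\eps\cdot\nabla\theta=-2(\tau+k\eps p/m)$. We compute
\begin{align*}
 |D^2\theta|^2&=|A|^2-2\tau\cot\theta+\tfrac1mk^2\eps^2+\tfrac2mhk\eps p+hp^2\cot\theta,\\
 \nabla\theta\cdot\nabla\Delta\theta&=h'p^2+k'\eps p-2(k-h)\big(\tau+\tfrac1mk\eps p\big),\\
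 \dv(k\eps\nabla\theta)&=k'\eps p-2k\big(\tau+\tfrac1mk\eps p\big)+k\eps(hp+k\eps).
\end{align*}
Now apply Bochner's formula to $\theta$, using $\Ric\ge m-1$, the identity $h'+h\cot\theta=1-m$, and \eqref{e:k}. The terms in $\eps^2$ cancel, and we obtain
\begin{equation}\label{e:bochner}
 \dv V\ge|A|^2-2\Big(jb+\frac km\Big)\tau+\frac{m-1}m\,\omega\eps p .
\end{equation}
From \eqref{e:theta}, \eqref{e:bochner} and $\nabla(\sigma\eps)=-2\sigma V$ it follows that
\begin{align*}
 G^{-2}\dv(G^2g\nabla\theta)&=(\mu+g^2)p+gk\eps,\\
 G^{-2}\dv(G^2\sigma V)&\ge\sigma\big(|A|^2+2(g-jb)\tau+\tfrac{m-1}m\omega\eps p\big),\\
 G^{-2}\dv(G^2b\sigma\eps\nabla\theta)&=\sigma\big(-2b\tau+(b'+hb+2gb)\eps p+z\eps^2\big),\\
 G^{-2}(|\nabla\phi|^2+\mu\phi^2)&=(\mu+g^2p)R+2g\sigma\tau+\sigma^2|V|^2/R .
\end{align*}
Add the first two lines, then subtract $j$ times the third and subtract the fourth. The terms in $\tau$ cancel, and \eqref{e:bh} gives
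\[
 G^{-2}\mathcal D\ge\eps\big(\sigma(\mu-jz)-w\big)+\sigma\eps p\Big(a^2+\frac\omega m\Big)+\sigma\Big(|A|^2-\frac{\sigma|V|^2}R\Big).
\]
The first term is positive by Proposition \ref{p:key}. The second is nonnegative by Lemma \ref{l:signs}. The third is nonnegative because $|V|^2\le p|A|^2$ and $R-\sigma p=1-\sigma\ge0$.

Next, $Y-\phi\nabla\phi=G^2a\sigma\eps\nabla\theta$, which is bounded. Finally, on $\partial\Omega'\setminus S$ we have $\nu=\nabla\theta$, $\sigma=1$, $\phi=G$ and
\[
 V\cdot\nu=D^2\theta(\nu,\nu)=\Delta\theta+H=h+H .
\]
Hence $Y\cdot\nu=G^2(g+h+H)=H\phi^2$ by \eqref{e:crit}.
\end{proof}

\begin{theorem}\label{t:stable}
Let $n\ge3$ and $\Ric_\Sigma\ge(n-2)\kappa_0$. If $u=rf$ is a stable homogeneous solution on $\C(\Sigma)$, then $\{f>0\}$ is isometric to the cap $\{\theta<\theta_0\}$ in the sphere of curvature $\kappa_0$, and this isometry carries $u$ to $u_{\kappa_0}$. Consequently:
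\begin{enumerate}
\item If $\Ric_\Sigma>(n-2)\kappa_0$, there is no stable homogeneous solution, and the vertex does not lie on the free boundary of any minimizer.
\item The circular cone with parameter $c$ carries a stable homogeneous solution if and only if $1+c^2\le\kappa_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize with $\kappa=\kappa_0$, and suppose that some component $\Omega'$ is of type (b). Since $\mathcal H^{m-2}(S)=0$, there are Lipschitz functions $0\le\chi_i\le1$ which vanish near $S$, tend to $1$ almost everywhere, and satisfy $\int|\nabla\chi_i|^2\to0$. Distinct components have disjoint closures away from $S$. So $\chi_i\phi$, extended by zero outside $\overline{\Omega'}$, is admissible in \eqref{e:stab}. By Lemma \ref{l:div}, $\int_{\partial\Omega'}H\chi_i^2\phi^2=\int_{\Omega'}\dv(\chi_i^2Y)$. Therefore
\[
 0\le Q(\chi_i\phi)=\int_{\Omega'}-\chi_i^2\mathcal D+2\chi_i\nabla\chi_i\cdot(\phi\nabla\phi-Y)+\phi^2|\nabla\chi_i|^2 .
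\]
The integrals of the last two terms tend to $0$. Fatou's lemma then gives $\int_{\Omega'}\mathcal D\le0$, which contradicts $\mathcal D>0$.

Thus every component is of type (a). There is only one, since $\theta_0>\pi/2$ and the diameter of the normalized link is at most $\pi$ by Myers' theorem. This proves the first assertion. On the cap the Ricci curvature of the original metric equals $(n-2)\kappa_0$, so (1) follows with Proposition \ref{p:blowup}. Statement (2) follows from (1) and the stability of $u_\kappa$ for $\kappa\le\kappa_0$.
\end{proof}

\section{Minimizers in high dimensions}\label{s:high}

From now on we use the original metric on $\Sigma$. We first estimate the symmetric solution. The error terms are taken as $m\to\infty$, uniformly in $\kappa$.

\begin{lemma}\label{l:asym}
Let $1\le\kappa\le m$ and $t_0=\theta_0-\pi/2$. Then
\[
 t_0\le(1+o(1))\sqrt{\frac{2\log m}m}.
\]
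If also $\kappa\ge m/(4\log m)$, then $F(0)\le(1+o(1))(2m\log m)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $t=\sqrt{2\log m/(m-1)}$ and $\theta_1=\pi/2+t+m^{-1/2}$. Since $\cos(s+t)\le\cos s\cos t$ for $0\le s\le\pi/2-t$, the volume of $\{\theta>\pi/2+t\}$ is at most $\cos^{m-1}t\le1/m$ times that of a hemisphere. So the function $\min\{1,\sqrt m(\theta_1-\theta)_+\}$ has Rayleigh quotient at most $1\le\lambda$. Hence $\theta_0\le\theta_1$, which is the first claim.

Now let $\lambda\le4\log m$, and put $\rho_0=\rho(\theta_0)=\cos^{m-1}t_0$. The function $\rho|F'|$ is increasing, so $|F'|\le\rho_0/\rho$. On $(0,\pi/2]$ the function $|F'|$ is itself increasing, because $F''/F'=b+\cot\theta>0$. Therefore
\begin{equation}\label{e:F0}
 F(0)\le\frac\pi2\rho_0+\int_0^{t_0}e^{-(m-1)(t_0^2-t^2)/2}\,dt .
\end{equation}
On the other hand,
\[
 \rho_0=\lambda\int_0^{\theta_0}\rho F\le\frac{C\lambda}{\sqrt m}F(0)\le\frac{C\lambda}{\sqrt m}\Big(\frac\pi2\rho_0+t_0\Big).
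\]
It follows that $\rho_0\le C(\log m)^{3/2}/m$, and so $mt_0^2\ge(2-o(1))\log m$. The integral in \eqref{e:F0} is then $(1+o(1))/(mt_0)$, and the term containing $\rho_0$ is of lower order.
\end{proof}

The next lemma is the nondegeneracy argument of \cite{ac81} with an explicit constant.

\begin{lemma}\label{l:nondeg}
If a homogeneous solution $u=rf$ is a minimizer, then
\[
 \max f\ge\frac1n\Big(\frac2n\Big)^{1/(n-2)} .
\]
\end{lemma}

\begin{proof}
Let $M=\max f$ and $r_0=(2/n)^{1/(n-2)}$, and suppose that $M<r_0/n$. On $\{r<1\}$ consider
\[
 \psi=M\,\frac{(r_0^{2-n}-r^{2-n})_+}{r_0^{2-n}-1}.
\]
Its energy per unit volume of $\Sigma$ is $e=2M^2+1/n-2r_0^2/n^2<1/n$. The function $\max\{u,\psi\}$ is positive over $\Omega$ and equals $\psi$ over $\Sigma\setminus\Omega$. Hence
\[
 J(\max\{u,\psi\})\ge|\Omega|/n+e|\Sigma\setminus\Omega|>J(\psi).
\]
Since
\begin{equation}\label{e:lattice}
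 J(\max\{u,\psi\})+J(\min\{u,\psi\})=J(u)+J(\psi),
\end{equation}
we get $J(\min\{u,\psi\})<J(u)$. But $\min\{u,\psi\}=u$ on $\{r=1\}$, a contradiction.
\end{proof}

To prove minimality we need Legendre functions with other parameters.

\begin{lemma}\label{l:N}
Let $\beta\ge0$, and suppose that
\begin{equation}\label{e:c1}
 \tilde\mu>\beta^2+\beta|h(\theta_0)|+\frac{m-1}{\sin^2\theta_0}.
\end{equation}
Let $\tilde G$ and $\tilde g$ be defined as $G$ and $g$ are, with $\tilde\mu$ in place of $\mu$. Then $N:=\tilde g+h>\beta$ on $(0,\theta_0]$.
\end{lemma}

\begin{proof}
We have $N(0+)=+\infty$ and
\[
 N'=\tilde\mu-N^2+hN-(m-1)-\frac{h^2}{m-1}.
\]
At a first point where $N=\beta$ we would have $N'\le0$. If $h\ge0$ there, then $h\le N$, so $hN\ge h^2/(m-1)$. If $h<0$ there, then $|h|\le|h(\theta_0)|$. In both cases \eqref{e:c1} gives $N'>0$.
\end{proof}

The next proposition treats competitors below and above $u_\kappa$ separately. The lower half is an energy version of the subsolutions in \cite{a17,abgz}, with the decay rate $r^{-1/2}$ replaced by a free exponent. For the upper half we use a trace inequality in place of supersolutions.

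\begin{proposition}\label{p:min}
Let $1<s<m$, and put $\beta=s/\sqrt\kappa$ and $\tilde\mu=(m-s)(s-1)/\kappa$. If \eqref{e:c1} holds and $\beta\ge\sqrt m+|\cot\theta_0|$, then $u_\kappa$ is a minimizer.
\end{proposition}

\begin{proof}
Write $u=u_\kappa$ and $\Gamma=\{u>0\}$. The function $\Phi=r^{s-m}\tilde G(\theta)$ is positive and harmonic in $\Gamma$. For $\eta\in H^1(\Gamma)$ with bounded support we have
\begin{equation}\label{e:ground}
 \int_\Gamma|\nabla\eta|^2\ge\int_\Gamma|\nabla\eta-\eta\nabla\log\Phi|^2+\int_{\partial\Gamma}\frac{\sqrt\kappa\,\tilde g(\theta_0)}r\,\eta^2 .
\end{equation}
Indeed, integration by parts gives equality when $\eta$ is smooth and vanishes near the vertex, and such functions are dense. By \eqref{e:lattice}, it suffices to consider competitors $v$ with $0\le v\le u$ and competitors with $v\ge u$.

\emph{Competitors below $u$.} Let $\eta=u-v$, which vanishes on $\partial\Gamma$. Then
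\[
 J(v)-J(u)=\int_\Gamma|\nabla\eta|^2-|\Gamma\cap\{v=0\}| .
\]
Almost everywhere on $\Gamma\cap\{v=0\}$ we have
\[
 |\nabla\eta-\eta\nabla\log\Phi|^2=\frac{(n-s)^2}\kappa F^2+P^2,\qquad P:=\tilde gF-F' .
\]
By \eqref{e:ground} it is enough to show that this is at least $1$. That is clear where $(n-s)F\ge\sqrt\kappa$. The remaining values of $\theta$ form an interval ending at $\theta_0$. On this interval Lemma \ref{l:N} gives
\[
 P'+NP=(\lambda+\tilde\mu)F=\frac{s(n-s)}\kappa F\le\beta<N .
\]
Thus $(P-1)'+N(P-1)<0$. Since $P(\theta_0)=1$, we conclude that $P\ge1$ on the interval.

\emph{Competitors above $u$.} Let $\eta=v-u\ge0$. Then
\begin{equation}\label{e:above}
 J(v)-J(u)=\int_\Gamma|\nabla\eta|^2-2\int_{\partial\Gamma}\eta+\int_{\C\setminus\Gamma}|\nabla\eta|^2+\chi_{\{\eta>0\}} .
\end{equation}
Fix $r$, and let $Z$ be the cap $\{\theta\ge\theta_0\}$ in the cross section at distance $r$ from the vertex. This cross section is a sphere of radius $r/\sqrt\kappa$. The function $B=\sqrt m-m\cot\theta$ is positive and increasing on $[\theta_0,\pi)$, and $B'\le B(B+h)$ there. Let $e_\theta$ be the unit vector in the direction of $\theta$. The field $X=-(B(\theta_0)/B)\,e_\theta$ is Lipschitz on $Z$, equals the outer normal on $\partial Z$, and satisfies
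\[
 |X|\le1,\qquad \dv_ZX\le K:=\sqrt\kappa\,B(\theta_0)/r .
\]
Hence $\int_{\partial Z}\xi\le\int_Z|\nabla_Z\xi|+K\xi$ for every $\xi\ge0$. We choose $\xi=\big(1-(1-K\eta)_+^2\big)/K$. Then $\xi\ge2\eta-K\eta^2$, and $|\nabla_Z\xi|+K\xi\le|\nabla\eta|^2+\chi_{\{\eta>0\}}$ almost everywhere. Therefore
\[
 \int_Z|\nabla\eta|^2+\chi_{\{\eta>0\}}\ge\int_{\partial Z}2\eta-K\eta^2 .
\]
Integrating in $r$ and using \eqref{e:ground} and \eqref{e:above}, we obtain
\[
 J(v)-J(u)\ge\int_{\partial\Gamma}\frac{\sqrt\kappa}r\big(\tilde g(\theta_0)-B(\theta_0)\big)\eta^2 .
\]
This is nonnegative, since Lemma \ref{l:N} gives $\tilde g(\theta_0)>\beta+(m-1)|\cot\theta_0|\ge B(\theta_0)$.
\end{proof}

\begin{theorem}\label{t:min}
We have $\kappa_0(n)=n/4+O(\log n)$. For every $\epsilon\in(0,1)$ there is $n_\epsilon$ such that the following hold for $n\ge n_\epsilon$.
\begin{enumerate}
\item If $1\le\kappa\le(1-\epsilon)\frac n{2\log n}$, then $u_\kappa$ is a minimizer. So the free boundary of a minimizer can pass through the vertex of the circular cone.
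\item If $\Ric_\Sigma\ge(n-2)(1+\epsilon)\frac n{2\log n}$, then the vertex of $\C(\Sigma)$ does not lie on the free boundary of any minimizer.
\end{enumerate}
In particular, $u_\kappa$ is strictly stable and not a minimizer for $(1+\epsilon)\frac n{2\log n}\le\kappa<\kappa_0(n)$.
\end{theorem}

\begin{proof}
By \eqref{e:k0} we have $\kappa_0\le n/4+O(1)$, so Lemma \ref{l:asym} applies at $\kappa=\kappa_0$. In view of \eqref{e:crit}, Lemma \ref{l:N} with $\beta=0$ and $\tilde\mu=\mu$ gives
\[
 \frac{(m-1)^2}{4\kappa_0}\le\frac{m-1}{\sin^2\theta_0}=m+O(\log m).
\]
Hence $\kappa_0\ge n/4-O(\log n)$.

For (1), we apply Proposition \ref{p:min} with $s=\epsilon m/5$. By Lemma \ref{l:asym},
\[
 \sqrt\kappa\,|h(\theta_0)|\le\big(\sqrt{1-\epsilon}+o(1)\big)m .
\]
Multiply \eqref{e:c1} by $\kappa/m^2$. Its left side tends to $\frac\epsilon5(1-\frac\epsilon5)$, and its right side is at most $\frac\epsilon5(\frac\epsilon5+\sqrt{1-\epsilon})+o(1)$. Since $1-2\epsilon/5>\sqrt{1-\epsilon}$, inequality \eqref{e:c1} holds for large $n$. The other hypothesis holds as well, because $\beta\ge\frac\epsilon5\sqrt{m\log m}$ for large $n$, while $\cot\theta_0\to0$.

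For (2), let $\kappa=(1+\epsilon)n/(2\log n)$, and suppose that some free boundary contains the vertex. Proposition \ref{p:blowup} provides a homogeneous minimizer $rf$. By Lemmas \ref{l:grad} and \ref{l:asym},
\[
 \max f\le\frac{F(0)}{\sqrt\kappa}\le\frac{1+o(1)}{n\sqrt{1+\epsilon}} .
\]
For large $n$ this contradicts Lemma \ref{l:nondeg}, since $(2/n)^{1/(n-2)}\to1$.
\end{proof}

We finish with the consequences for spaces which are not cones.

\begin{corollary}\label{c:tangent}
Let $\Sigma$ satisfy the hypothesis of Theorem \ref{t:stable}(1) or of Theorem \ref{t:min}(2).
\begin{enumerate}
\item If $\C(\Sigma)$ is a tangent cone at a point $o$ of a noncollapsed $RCD(K,n)$ space, then $o$ does not lie on the free boundary of any minimizer.
\item Let $M$ be a complete $n$-manifold with nonnegative Ricci curvature and Euclidean volume growth. If $\C(\Sigma)$ is a tangent cone of $M$ at infinity, then no minimizer on all of $M$ has a free boundary.
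\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $o$ is a free boundary point of a minimizer $u$, and rescale about $o$ along a sequence of scales which produces $\C(\Sigma)$. If the rescaled minimizers are locally bounded, then by \cite[Theorems 6.1 and 7.1]{czz} they subconverge to a minimizer on $\C(\Sigma)$ whose free boundary contains the vertex. This is impossible.

In case (1) the bound follows from the Lipschitz continuity of $u$. In case (2), let $v_r\ge u$ be the harmonic replacement of $u$ in $B_r(o)$. Minimality gives $\int_{B_r}|\nabla(v_r-u)|^2\le|B_r|$. The Poincar\'e and Harnack inequalities then give $0\le v_r(o)-v_{r/2}(o)\le Cr$. Summing over dyadic radii and using $u(o)=0$, we get $v_r(o)\le Cr$. By Harnack's inequality, $u\le Cr$ in $B_{r/2}(o)$ for every $r$, which is the required bound.
\end{proof}

\end{document}
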